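\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{constr}[theo]{Construction}
\newtheorem{setup}[theo]{Set-up}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\def\CC{\mathbf{C}}
\def\MM{\mathbf{M}}
\def\PP{\mathbf{P}}
\def\Ch{\mathbf{Ch}}
\def\Mod{\mathbf{Mod}}
\def\Mon{\mathbf{Mon}}
\def\Rep{\mathbf{Rep}}
\def\Ho{\mathrm{Ho}}
\def\Tel{\mathrm{Tel}}
\def\id{\mathrm{id}}
\def\op{\mathrm{op}}
\def\oone{\mathbf{1}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\Ext{\mathfrak{Ext}}
\def\Res{\mathfrak{Res}}
\def\g{\mathfrak{g}}
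\def\LLL{\mathcal{L}}
\def\GGG{\mathcal{G}}
\def\EEE{\mathcal{E}}
\def\bbK{\mathbb{K}}
\def\bbC{\mathbb{C}}
\def\Lotimes{\otimes^{\mathbb{L}}}

\title{Quillen invariance of net representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Anastopoulos and Benini proved that weakly equivalent nets of algebras have Quillen equivalent categories of representations, provided that all cofibrant modules over all monoids in the target model category are flat. We remove this hypothesis for stable targets whose homotopy category is generated by dualizable, or more generally basic nuclear, objects: there the conclusion holds if and only if weak equivalences are closed under coproducts. For an arbitrary stable target it holds if and only if cofibrant objects are flat, and for a pointed target if and only if the target is in addition h-monoidal. Along the way, stability and the monoid axiom are shown to imply h-monoidality, and hence left properness. Counterexamples show that these results are sharp. In particular, for derived categories of symmetric monoidal dg categories, dualizability of the generators is exactly what makes flatness automatic.
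\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
In the algebraic formulation of quantum field theory \cite{HK} a physical system is described by a net of algebras of observables, whose states are realized in representations of the net. For gauge theories these algebras are differential graded, and they are meaningful only up to quasi-isomorphism \cite{BSW}. One therefore needs to know that weakly equivalent nets have the same representations up to homotopy.

Anastopoulos and Benini \cite{AB} made this requirement precise for nets $\AAA:\CC\to\Mon(\MM)$ over a small category $\CC$. Their target $\MM$ is a cofibrantly generated symmetric monoidal model category with cofibrant unit that satisfies the monoid axiom, and we keep this framework throughout. Assuming that all objects of $\MM$ are fibrant, they construct a model category $\Rep(\AAA)$ of representations and a change-of-net Quillen adjunction for each morphism $\Phi:\AAA\to\BBB$. Their main result \cite[Prop.\ 2.22]{AB} says that this is a Quillen equivalence for every weak equivalence $\Phi$, a property that we call {\it Quillen invariance}. It requires an additional hypothesis: for every monoid $A$, every cofibrant left $A$-module $L$ is {\it flat}, i.e.\ $(-)\otimes_AL$ preserves all weak equivalences.

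The fibrancy assumption is known to be inessential, since net representations are modules over an enriched category, see \cite[Th.\ 6.1]{SS03}. The flatness hypothesis, which goes back to Schwede and Shipley \cite[Th.\ 4.3]{SS00}, is more serious. It cannot simply be omitted, as Strickland observed for pointed topological spaces \cite[Ex.\ 2.5]{Hov98}. Hovey avoids it for monoids that are cofibrant in $\MM$ \cite[Th.\ 2.4]{Hov98}, and for categories of spectra it has been verified by arguments tailored to each model \cite{EKMM,HSS}. The most general results known to us are due to Pavlov and Scholbach \cite{PSa,PSb}. They work with the h-monoidal model categories of Batanin and Berger \cite{BB}, and they characterize the morphisms of operads that induce Quillen equivalences by a flatness condition. In this approach h-monoidality and flatness are properties of the chosen model. They have to be checked, or inherited from a model where they have been checked.
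\medskip

The main purpose of this paper is to show that for stable targets, which are the ones relevant to gauge theory, these properties can be deduced from the homotopy category. We prove that a stable $\MM$ is always h-monoidal, and that it satisfies Quillen invariance if and only if its cofibrant objects are flat. If moreover $\Ho(\MM)$ is generated by dualizable objects, or just by basic nuclear ones, then
\begin{equation*}
\text{Quillen invariance}\quad\Longleftrightarrow\quad\text{weak equivalences are closed under coproducts},
\end{equation*}
see Theorem \ref{th:stable}. The condition on the right does not involve the tensor product, and it holds as soon as weak equivalences are closed under transfinite composition. The generation hypothesis is met by every model for the derived category of a commutative ring, for spectra, or for the derived category of sheaves of vector spaces on a manifold.

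We also determine what happens without stability. For every pointed target, and for many unpointed ones, the additional hypothesis of \cite{AB} turns out to be necessary. It is equivalent to a condition that mentions no monoids or modules, namely that $\MM$ is h-monoidal and its cofibrant objects are flat (Theorem \ref{th:general}). This is similar in spirit to Rezk's characterization of left properness by the invariance of undercategories \cite{Rez}.

It is natural to ask whether the generation hypothesis in the stable case can be dropped. For the derived category of a small symmetric monoidal dg category we give a complete answer. Quillen invariance holds in all models whose weak equivalences are closed under coproducts if and only if the representable generators are dualizable (Theorem \ref{th:converse}). We do not prove such a converse for more general stable homotopy theories.
\medskip

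The paper is organized as follows. Section \ref{sec:general} reduces Quillen invariance to the homotopy invariance of three elementary constructions: tensor products with cofibrant objects, coproducts and mapping tori. The key to necessity is a monoid that encodes a given pushout (Construction \ref{constr:B}). Section \ref{sec:stable} treats stable targets. It applies a formal property of trace-class morphisms, see Ramzi \cite[Prop.\ 3.4]{Ram}, to the underived tensor product with a non-cofibrant object. This makes the circle flat, hence all module categories stable, and then the same monoid shows that mapping tori are homotopy invariant. Section \ref{sec:sharp} contains the converse for dg categories and the counterexamples. Appendix \ref{app} collects the standard transfer arguments that we use.

\section{\label{sec:general}Quillen invariance for nets of algebras}
In this section the target is not assumed to be stable. After fixing the framework, we give sufficient conditions for Quillen invariance and then prove that they are necessary.

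\subsection{Net representations and flatness}
\begin{setup}\label{setup}
$\MM$ is a cofibrantly generated closed symmetric monoidal model category with cofibrant unit $\oone$. It satisfies the {\it monoid axiom}: transfinite composites of pushouts of morphisms $Z\otimes j$, with $Z$ any object and $j$ an acyclic cofibration, are weak equivalences. The domains of the generating (acyclic) cofibrations are small relative to transfinite composites of pushouts of morphisms $Z\otimes i$, with $i$ a cofibration.
\end{setup}

These assumptions are in force from now on. The last one holds if all objects are small, as is assumed in the change-of-monoid result \cite[Prop.\ A.12]{AB} on which \cite[Prop.\ 2.22]{AB} rests. We write $Q$ for a functorial cofibrant replacement, $\emptyset$ for the initial object and $\ast$ for the terminal one. We fix a factorization of the codiagonal of $\oone$ into a cofibration $b=\langle b_0,b_1\rangle:\oone\sqcup\oone\to I$ followed by a weak equivalence $I\to\oone$. Then $b_0$ and $b_1$ are acyclic cofibrations.

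A {\it net of algebras} over a small category $\CC$ is a functor $\AAA:\CC\to\Mon(\MM)$. A {\it representation} of $\AAA$ is a functor $\LLL:\CC\to\MM$ with left actions $\AAA(c)\otimes\LLL_c\to\LLL_c$ that are natural in $c$. Weak equivalences of nets, as well as weak equivalences and fibrations of representations, are defined component-wise. This makes $\Rep(\AAA)$ an $\MM$-model category, and each $\Phi:\AAA\to\BBB$ gives a {\it change-of-net} Quillen adjunction
\begin{equation}
\Ext_\Phi:\Rep(\AAA)\rightleftarrows\Rep(\BBB):\Res_\Phi,\qquad(\Ext_\Phi\LLL)_c=\BBB(c)\otimes_{\AAA(c)}\LLL_c,
\end{equation}
compatible with the $\MM$-tensorings, see Appendix \ref{app:rep}. For the terminal category $\CC$ one recovers monoids $A$ and their categories ${}_A\Mod$ of left modules.

\begin{defi}
\begin{enumerate}[label=(\arabic*)]
\item {\it Quillen invariance} holds over $\CC$ if $\Ext_\Phi\dashv\Res_\Phi$ is a Quillen equivalence for every weak equivalence $\Phi$ of nets over $\CC$.
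\item A left $A$-module $L$ is {\it flat} if $(-)\otimes_AL$ preserves weak equivalences of right $A$-modules. For $A=\oone$ this defines the flat objects of $\MM$.
\item A morphism $V\to V'$ is an {\it h-cofibration} if cobase change along it preserves weak equivalences between objects under $V$. $\MM$ is {\it h-monoidal} if $Z\otimes i$ is an h-cofibration for all objects $Z$ and all cofibrations $i$.
\end{enumerate}
\end{defi}

Given the monoid axiom, (3) agrees with \cite[Def.\ 1.11]{BB}. Taking $Z=\oone$ shows that h-monoidality implies left properness.

The functor $\Res_\Phi$ preserves and reflects weak equivalences. By \cite[Cor.\ 1.3.16]{Hov99}, $\Phi$ therefore induces a Quillen equivalence if and only if the unit
\begin{equation}\label{eq:unit}
\LLL_c\longrightarrow\BBB(c)\otimes_{\AAA(c)}\LLL_c
\end{equation}
is a weak equivalence for all cofibrant $\LLL$ and all $c$. Here $\LLL_c$ is a cofibrant $\AAA(c)$-module, so this is the case if every $\Phi_c$ induces a Quillen equivalence.

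Conversely, suppose that $\Phi$ induces a Quillen equivalence. For $X\in\MM$ cofibrant, the free representation $d\mapsto\coprod_{\CC(c,d)}\AAA(d)\otimes X$ is cofibrant. Its unit at $c$ is a non-empty coproduct of copies of $\Phi_c\otimes X$, which retracts onto $\Phi_c\otimes X$ by the codiagonal. Hence $\Phi_c\otimes X$ is a weak equivalence. If $\Phi$ is constant with value $A\to B$ and $L$ is a cofibrant $A$-module, the same argument applies to the representation $d\mapsto\coprod_{\CC(c,d)}L$, which is cofibrant because evaluation at $c$ preserves acyclic fibrations. It shows that $L\to B\otimes_AL$ is a weak equivalence. We have proved the following.

\begin{lem}[Reduction to monoids]\label{lem:reduction}
\begin{enumerate}[label=(\roman*)]
\item If all components $\Phi_c$ induce Quillen equivalences, then so does $\Phi$.
\item If $\Phi$ induces a Quillen equivalence, then $\Phi_c\otimes X$ is a weak equivalence for all $c$ and all cofibrant $X$. In particular, $\Phi$ is a weak equivalence.
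\item Quillen invariance holds over one non-empty $\CC$ if and only if it holds for monoids, if and only if it holds over every $\CC$.
\end{enumerate}
\end{lem}

In view of (iii), we speak of Quillen invariance as a property of $\MM$.

\subsection{\label{subsec:sufficient}Mapping tori and sufficient conditions}
\begin{constr}\label{constr:T}
The {\it mapping torus} $T(f,g)$ of a parallel pair $f,g:Z\rightrightarrows W$, in $\MM$ or in ${}_A\Mod$, is the pushout of
\begin{equation}
W\xleftarrow{\ \langle f,g\rangle\ }Z\sqcup Z\xrightarrow{\ Z\otimes b\ }Z\otimes I.
\end{equation}
No cofibrant replacement is made. The {\it double mapping cylinder} of a span $W\leftarrow Z\to Z'$ is the mapping torus of the two morphisms $Z\rightrightarrows W\sqcup Z'$. The {\it telescope} $\Tel(Z_\bullet)$ of a sequence $Z_0\to Z_1\to\cdots$ is the mapping torus of the identity and the shift on $\coprod_nZ_n$. The morphism $I\to\oone$ induces natural projections from these objects to the pushout and to the colimit, respectively. All three constructions preserve cofibrancy and commute with $N\otimes_A(-)$ for every right module $N$, in particular with the forgetful functor to $\MM$.

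If all objects are cofibrant and $Z\to Z'$, respectively all $Z_n\to Z_{n+1}$, are cofibrations, then the projections are weak equivalences. For the span this is the cube lemma \cite[Lem.\ 5.2.6]{Hov99}. For the sequence, filter $\Tel(Z_\bullet)$ by the finite telescopes. The $n$-th one is obtained from $Z_n$ by pushouts of the acyclic cofibrations $Z_k\otimes b_1$, $k=n-1,\ldots,0$, so it projects to $Z_n$ by a weak equivalence. One passes to the colimit by \cite[Cor.\ 5.1.6]{Hov99}.
\end{constr}

We shall consider two conditions on $\MM$, both concerning arbitrary objects:
\begin{enumerate}
\item[(S)] Coproducts of weak equivalences are weak equivalences.
\item[(T)] A morphism of parallel pairs whose two components are weak equivalences induces a weak equivalence of mapping tori.
\end{enumerate}
Note also that, for every right $A$-module $N$,
\begin{equation}\label{eq:brown}
N\otimes_A(-)\ \text{ preserves weak equivalences between cofibrant left $A$-modules.}
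\end{equation}
Indeed, it sends an acyclic cofibration to a retract of a transfinite composite of pushouts of morphisms $N\otimes j$, with $j$ an acyclic cofibration. So the monoid axiom and Ken Brown's lemma apply.

Assume (S) and (T). Let $w:N\to N'$ be a morphism of right $A$-modules such that $w\otimes X$ is a weak equivalence for all cofibrant $X\in\MM$. Let $\EEE$ be the class of cofibrant left $A$-modules $L$ for which $w\otimes_AL$ is a weak equivalence. We show in two steps that $\EEE$ contains all cofibrant modules.

\paragraph{Step 1}
The class $\EEE$ contains $A\otimes X$ for $X$ cofibrant. It is closed under weak equivalences between cofibrant modules by \eqref{eq:brown}, under coproducts by (S) and under mapping tori by (T). By Construction \ref{constr:T}, it is thus closed under telescopes, and under pushouts of spans in $\EEE$ with one leg a cofibration.

\paragraph{Step 2}
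Let $L$ be a cofibrant module. We construct modules $L_n\in\EEE$ over $L$ and weak equivalences $p_n:X_n\to L_n$ in $\MM$ with $X_n$ cofibrant, starting from $L_0=X_0=\emptyset$. Factor $X_n\to L_n\to L$ in $\MM$ into a cofibration $X_n\to Y_n$ followed by a weak equivalence $Y_n\to L$, and set
\begin{equation}
L_{n+1}:=L_n\sqcup_{A\otimes X_n}(A\otimes Y_n).
\end{equation}
This is a module over $L$, and it lies in $\EEE$ by Step 1. Then factor the evident morphism $Y_n\to L_{n+1}$ in $\MM$ into a cofibration $Y_n\to X_{n+1}$ followed by a weak equivalence $p_{n+1}$.

Each $Y_n\to X_{n+1}\to Y_{n+1}$ is a morphism over $L$, hence an acyclic cofibration. Therefore $\operatorname{colim}X_n=\operatorname{colim}Y_n\to L$ is a weak equivalence. By Construction \ref{constr:T}, so is the composite
\begin{equation}
\Tel(X_\bullet)\xrightarrow{\ \Tel(p_\bullet)\ }\Tel(L_\bullet)\longrightarrow L.
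\end{equation}
The first arrow is a weak equivalence by (S) and (T). So the second one is a weak equivalence between cofibrant modules, and Step 1 gives $L\in\EEE$.

Taking $w=\Phi_c$ and using Lemma \ref{lem:reduction}, we obtain the first part of the next statement, and taking for $w$ any weak equivalence gives the second. The first part is a variant of the rectification criterion of \cite[Th.\ 1.2]{PSa}, with hypotheses that we shall be able to verify in the stable case.

\begin{propo}\label{propo:criterion}
Assume {\rm(S)} and {\rm(T)}. A morphism of nets $\Phi$ induces a Quillen equivalence if and only if $\Phi_c\otimes X$ is a weak equivalence for all $c$ and all cofibrant $X$. If cofibrant objects are flat, then so are all cofibrant modules over all monoids.
\end{propo}

Let us compare (T) with h-monoidality. Let $i:X\to Y$ be a cofibration and consider a span $W\leftarrow Z\otimes X\to Z\otimes Y$, with pushout $P$ and double mapping cylinder $D$. Gluing $Z\otimes Y\otimes I$ to $W$ along $Z\otimes i\otimes b_0$ gives a zig-zag, natural in $W$,
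\begin{equation}
D\longrightarrow W\sqcup_{Z\otimes X}(Z\otimes Y\otimes I)\longleftarrow P.
\end{equation}
The left arrow is a pushout of $Z\otimes(i\,\square\,b_1)$, where $\square$ is the pushout-product, and the right arrow is a pushout of $Z\otimes Y\otimes b_0$. Both are weak equivalences by the monoid axiom. Hence $P$ is homotopy invariant in $W$ whenever $D$ is.

Conversely, in a left proper model category, a weak equivalence between spans whose right legs are h-cofibrations induces a weak equivalence of pushouts \cite[Prop.\ 1.8]{BB}. If $\MM$ is h-monoidal and $\oone\sqcup\oone$ and $I$ are flat, this applies to the spans that define mapping tori. We record both implications.

\begin{lem}\label{lem:hmon}
If {\rm(T)} holds and weak equivalences are closed under binary coproducts, then $\MM$ is h-monoidal. If $\MM$ is h-monoidal and cofibrant objects are flat, then {\rm(T)} holds.
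\end{lem}

\subsection{\label{subsec:necessary}Necessary conditions}
To draw conclusions from Quillen invariance, we need to turn arbitrary objects and pushouts into monoids and cofibrant modules. We write $Z_+:=Z\sqcup\ast$.

\begin{constr}\label{constr:B}
Given $f:Z\otimes X\to W$ in $\MM$, consider
\begin{equation}
B_f:=\oone\sqcup X\sqcup Z\sqcup W\sqcup\ast.
\end{equation}
Let the first summand act as a unit. Define the multiplication on $Z\otimes X$ by $f$, and on every other pair of non-unit summands by the unique morphism to the summand $\ast$. Both bracketings of a product of three non-unit summands factor through $\ast$, so they agree. Thus $B_f$ is a monoid.

Given also a cofibration $i:X\to Y$, consider the pushout squares
\begin{equation}\label{eq:squares}
\vcenter{\xymatrix{
Z\otimes X\ar[r]\ar[d]_-{f}&Z\otimes Y\ar[d]\\
W\ar[r]&P_f
}}\qquad\qquad
\vcenter{\xymatrix{
B_f\otimes X\ar[r]\ar[d]_-{\mu}&B_f\otimes Y\ar[d]\\
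B_f\ar[r]&L_f
}}
\end{equation}
where $\mu$ is right multiplication by the summand $X$. The second square lies in ${}_{B_f}\Mod$, and it exhibits $L_f$ as a cofibrant module because $\oone$ is cofibrant.

Let $f_+:Z_+\otimes X\to W_+$ be the coproduct of $f$ and $\ast\otimes X\to\ast$. The span $W_+\leftarrow Z_+\otimes X\to Z_+\otimes Y$ is a retract of the span defining $L_f$. Indeed, the inclusions of $Z_+$ and $W_+$ into $B_f$ intertwine $f_+$ and $\mu$, and so do the retractions that send all other summands to $\ast$. Therefore
\begin{equation}\label{eq:retract}
P_f\sqcup V\ \text{ is a retract of }\ L_f,\qquad V:=\ast\sqcup_{\ast\otimes X}(\ast\otimes Y).
\end{equation}
For fixed $i$, all of this is natural in $(Z,W,f)$, and a morphism $(Z,W,f)\to(Z',W',f')$ identifies $L_{f'}$ with $B_{f'}\otimes_{B_f}L_f$. If $\MM$ is pointed, the first square in \eqref{eq:squares} is itself a retract in $\MM$ of the second.
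\end{constr}

\begin{defi}
$\MM$ is {\it weakly pointed} if (i)~$w_+=w\sqcup\id_\ast$ is a weak equivalence whenever $w$ is one, and (ii)~$w$ is a weak equivalence whenever $w\sqcup\id_V$ is one for some object $V$.
\end{defi}

Every pointed $\MM$ is weakly pointed, since then $w_+=w$ is a retract of $w\sqcup\id_V$. So are simplicial sets, compactly generated spaces and small categories with their usual model structures. Assume for the following three steps that $\MM$ is weakly pointed.

\paragraph{Step 1}
Quillen invariance implies that every cofibrant object $X$ is flat. Call $Z$ {\it good} if $QZ\otimes X\to Z\otimes X$ is a weak equivalence. Retracts of good objects are good, and $(-)\otimes X$ preserves weak equivalences between good objects. Every monoid $B$ receives a weak equivalence of monoids $B'\to B$ with $B'$ cofibrant in $\MM$, see Appendix \ref{app:mon}. By Lemma \ref{lem:reduction}, $B'\otimes X\to B\otimes X$ is a weak equivalence. So are the morphisms from $QB'\otimes X$ to $B'\otimes X$ and to $QB\otimes X$, hence $B$ is good. Now $Z_+$ is a retract of the monoid $\oone\sqcup Z\sqcup\ast$ associated with $Z\otimes\emptyset\to\emptyset$, so it is good for every $Z$. For a weak equivalence $w$, it follows from (i) that $w_+\otimes X=(w\otimes X)\sqcup\id_{\ast\otimes X}$ is a weak equivalence. By (ii), so is $w\otimes X$.

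\paragraph{Step 2}
Flatness of cofibrant objects implies (S). Let $w_\alpha$ be a family of weak equivalences. Apply to $(w_\alpha)_+$ a functorial fibrant replacement by acyclic cofibrations. The resulting weak equivalences $v_\alpha$ are morphisms under $\ast$ between fibrant objects. Their product $v$ is therefore a weak equivalence, and the base points exhibit each $v_\alpha$ as a retract of $v$. Hence $\coprod_\alpha v_\alpha$ is a retract of the weak equivalence $v\otimes\coprod_\alpha\oone$. Since acyclic cofibrations are closed under coproducts, $\coprod_\alpha(w_\alpha)_+$ is a weak equivalence too. By (ii), so is $\coprod_\alpha w_\alpha$.

\paragraph{Step 3}
Quillen invariance implies (T). Regard a parallel pair as a morphism $f:Z\otimes(\oone\sqcup\oone)\to W$ and take $i=b$ in Construction \ref{constr:B}, so that $P_f$ is its mapping torus. A weak equivalence of parallel pairs induces a morphism of monoids $B_f\to B_{f'}$, which is a weak equivalence by Steps 1 and 2. The unit $L_f\to B_{f'}\otimes_{B_f}L_f=L_{f'}$ is thus a weak equivalence. By \eqref{eq:retract} and (ii), so is $P_f\to P_{f'}$.
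\medskip

In the statement below, Steps 1 and 3 prove (a)$\Rightarrow$(c). Step 2 and Proposition \ref{propo:criterion} prove (c)$\Rightarrow$(b), and \eqref{eq:unit} gives (b)$\Rightarrow$(a). Finally, Step 2 and Lemma \ref{lem:hmon} prove (c)$\Leftrightarrow$(d).

\begin{theo}[Characterization of Quillen invariance]\label{th:general}
Let $\MM$ be as in Set-up \ref{setup} and weakly pointed, and let $\CC$ be a non-empty small category. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item Every weak equivalence of nets over $\CC$ induces a Quillen equivalence between the categories of net representations.
\item All cofibrant modules over all monoids are flat.
\item Cofibrant objects are flat and {\rm(T)} holds.
\item Cofibrant objects are flat and $\MM$ is h-monoidal.
\end{enumerate}
In this case $\MM$ is left proper and satisfies {\rm(S)}.
\end{theo}

\section{\label{sec:stable}Net representations with stable target}
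We now show that for stable $\MM$ condition (T) always holds, and that flatness follows from (S) under a hypothesis on the homotopy category alone.

\subsection{Trace-class morphisms and dualizable objects}
Stability is not needed in this subsection. We identify $\Ho(\MM)$ with the localization of the symmetric monoidal category of cofibrant objects, on which the derived tensor product $\Lotimes$ agrees with $\otimes$. A morphism $u:K\to K'$ in $\Ho(\MM)$ is {\it trace-class} if there are an object $D$ and morphisms $\eta:\oone\to D\otimes K'$ and $\varepsilon:K\otimes D\to\oone$ in $\Ho(\MM)$ such that
\begin{equation}
u=(\varepsilon\otimes K')\,(K\otimes\eta).
\end{equation}
For instance, the identity of a dualizable object is trace-class.

Fix an arbitrary $Z\in\MM$. By \eqref{eq:brown}, the underived tensor product $X\mapsto Z\otimes X$, for $X$ cofibrant, descends to a functor $F:\Ho(\MM)\to\Ho(\MM)$. The localization $\MM\to\Ho(\MM)$ is lax monoidal via $QV\otimes QV'\to V\otimes V'$. This gives morphisms
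\begin{equation}
\theta_{X,K}:F(X)\Lotimes K\longrightarrow F(X\otimes K)
\end{equation}
that satisfy $\theta_{X,\oone}=\id$ and $\theta_{X\otimes K,K'}\,(\theta_{X,K}\Lotimes K')=\theta_{X,K\otimes K'}$. They are natural for morphisms between cofibrant objects, hence for inverses of weak equivalences, hence for all morphisms of $\Ho(\MM)$.

We can therefore use the standard calculation for lax linear functors, cf.\ \cite[Prop.\ 3.4]{Ram}. For $u$ as above, set
\begin{equation}
\psi:=(F(\varepsilon)\Lotimes K')\,(\theta_{K,D}\Lotimes K')\,(F(K)\Lotimes\eta):\ F(K)\longrightarrow F(\oone)\Lotimes K'.
\end{equation}
Naturality and associativity of $\theta$ give
\begin{subequations}\label{eq:trace}
\begin{align}
\theta_{\oone,K'}\,\psi&=F(\varepsilon\otimes K')\,\theta_{K,D\otimes K'}\,(F(K)\Lotimes\eta)=F(\varepsilon\otimes K')\,F(K\otimes\eta)=F(u),\\
\psi\,\theta_{\oone,K}&=(F(\varepsilon)\Lotimes K')\,(\theta_{\oone,K\otimes D}\Lotimes K')\,(F(\oone)\Lotimes K\Lotimes\eta)=F(\oone)\Lotimes u.
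\end{align}
\end{subequations}
If $K$ is dualizable and $u=\id_K$, then \eqref{eq:trace} says that $\theta_{\oone,K}$ is invertible. This means that $QZ\otimes K\to Z\otimes K$ is a weak equivalence. Since $Z$ was arbitrary, we conclude the following.

\begin{propo}[Dualizable objects are flat]\label{propo:dual}
If $u:K\to K'$ is a morphism between cofibrant objects that is trace-class in $\Ho(\MM)$, then $Z\otimes u$ factors in $\Ho(\MM)$ through $Z\Lotimes K'$, for every $Z\in\MM$. Every cofibrant object that is dualizable in $\Ho(\MM)$ is flat.
\end{propo}

\subsection{Homotopy pushouts in a stable target}
For the rest of this section $\MM$ is {\it stable}, i.e.\ it is pointed and the suspension $\Sigma$ is an auto-equivalence of $\Ho(\MM)$. We show that the first square in \eqref{eq:squares} is a homotopy pushout whenever $X$ is cofibrant, for arbitrary $Z$ and $W$. By this we mean that the comparison morphism from the derived pushout of its span to $P_f$ is invertible in $\Ho(\MM)$. This property of squares passes to retracts.

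\paragraph{Step 1}
The model category ${}_B\Mod$ is stable for every monoid $B$. Let $S^1$ be the cofiber of $b:\oone\sqcup\oone\to I$. For a cofibrant module $L$, the module $L\otimes I$ is a cylinder object, so the suspension of $L$ is $L\otimes S^1$. For $B=\oone$, stability implies that $S^1$ is invertible in $\Ho(\MM)$. It is therefore dualizable, and flat by Proposition \ref{propo:dual}.

Let $L$ be a cofibrant and $L'$ a fibrant $B$-module, and let $QL\to L$ be the cofibrant replacement in $\MM$. By flatness of $S^1$, a morphism $L\otimes S^1\to L'$ is a weak equivalence if and only if $QL\otimes S^1\to L'$ is one. By stability of $\MM$, this holds if and only if the adjunct $QL\to[S^1,L']$ is a weak equivalence, i.e.\ if and only if $L\to[S^1,L']$ is one. Thus $(-)\otimes S^1$ is a Quillen auto-equivalence of ${}_B\Mod$.

\paragraph{Step 2}
In a stable model category homotopy pushout squares and homotopy pullback squares coincide \cite[Rem.\ 7.1.12]{Hov99}. If $X$ is cofibrant, the second square in \eqref{eq:squares} is a pushout of cofibrant $B_f$-modules along a cofibration. By Step 1, it is a homotopy pullback of $B_f$-modules. The forgetful functor is right Quillen and preserves all weak equivalences, so the square is a homotopy pullback in $\MM$, and hence a homotopy pushout in $\MM$. The first square in \eqref{eq:squares} is a retract of it, which proves the claim.
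\medskip

For $i:\emptyset\to\oone$, the claim says that binary coproducts are homotopy coproducts. For $i=b$, it says that the square defining $T(f,g)$ is a homotopy pushout. The objects $\oone\sqcup\oone$ and $I$ are dualizable in the additive category $\Ho(\MM)$, hence flat, and (T) follows. In particular $T(f,g)$ is weakly equivalent to the homotopy coequalizer $T(Qf,Qg)$, which is a cone of $f-g$. Together with Lemma \ref{lem:hmon}, this gives the next result.

\begin{propo}[Stable targets are h-monoidal]\label{propo:stable}
Let $\MM$ be as in Set-up \ref{setup} and stable. Then {\rm(T)} holds, weak equivalences are closed under finite coproducts, and $\MM$ is h-monoidal, hence left proper. For every parallel pair $f,g$ in $\MM$, the object $T(f,g)$ is a cone of $f-g$ in the triangulated category $\Ho(\MM)$.
\end{propo}

\subsection{Change-of-net equivalences}
A class $\GGG$ of cofibrant objects {\it generates} $\Ho(\MM)$ if no proper localizing subcategory contains it. The following notion is that of Clausen and Scholze \cite[Lect.\ 13]{CS}, here without any compactness requirement.

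\begin{defi}
An object of $\Ho(\MM)$ is {\it basic nuclear} if it is isomorphic to the telescope of a sequence $K_0\to K_1\to\cdots$ of cofibrant objects whose morphisms are trace-class.
\end{defi}

\begin{ex}
Dualizable objects are basic nuclear, by taking a constant sequence. They generate the derived category of any commutative ring and the stable homotopy category, in both of which the unit is a generator.

The derived category of sheaves of $\bbK$-vector spaces on a manifold is also generated by basic nuclear objects. It is generated by the extensions by zero $\bbK_V$ of the constant sheaves on open subsets $V$. If $U$ is open and $\overline U\subseteq V$, then $\bbK_U\to\bbK_V$ is trace-class: take $D=\bbK_{\overline U}$ and the canonical morphisms $\eta:\bbK\to D=D\otimes\bbK_V$ and $\varepsilon:\bbK_U\otimes D=\bbK_U\to\bbK$. Now write $V$ as a union of open subsets $U_n$ with $\overline U_n\subseteq U_{n+1}$.
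\end{ex}

Assume (S) for the following two steps.

\paragraph{Step 1}
Let $\GGG$ generate $\Ho(\MM)$, and let $w$ be a morphism of $\MM$ such that $w\otimes G$ is a weak equivalence for all $G\in\GGG$. We claim that $w\otimes X$ is a weak equivalence for every cofibrant $X$. The class of cofibrant $X$ with this property is closed under weak equivalences by \eqref{eq:brown}, under coproducts by (S), and under cones $T(h,0)$ by (T). Since $S^1$ is flat, $w\otimes X\otimes S^1$ represents $\Sigma(w\otimes X)$. So $X$ lies in the class if and only if $X\otimes S^1$ does. The class therefore defines a localizing subcategory containing $\GGG$, which proves the claim.

\paragraph{Step 2}
Cofibrant basic nuclear objects are flat. By \eqref{eq:brown}, it suffices to consider $K=\Tel(K_\bullet)$ with trace-class transition morphisms. Let $w$ be a weak equivalence and $Z:=T(w,0)$, so that $Z\cong0$ in $\Ho(\MM)$ by Proposition \ref{propo:stable}. By Proposition \ref{propo:dual}, each $Z\otimes K_n\to Z\otimes K_{n+1}$ vanishes in $\Ho(\MM)$. By (S), $\coprod_nZ\otimes K_n$ is a coproduct in $\Ho(\MM)$, so its shift $\sigma$ vanishes there too. Hence
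\begin{equation}
T(w\otimes K,0)\cong Z\otimes K\cong T(\id,\sigma)
\end{equation}
is a cone of the isomorphism $\id-\sigma$. It is thus zero in $\Ho(\MM)$, and $w\otimes K$ is a weak equivalence.
\medskip

We can now assemble our main result. Condition (T) holds by Proposition \ref{propo:stable}, so part (1) below is Proposition \ref{propo:criterion} combined with Step 1. In part (2), Theorem \ref{th:general} shows that the first two conditions are equivalent and imply the third, while the third implies the first by part (1). Part (3) follows from part (2), Step 2, Lemma \ref{lem:reduction} and Theorem \ref{th:general}.

\begin{theo}[Change-of-net for stable targets]\label{th:stable}
Let $\MM$ be as in Set-up \ref{setup} and stable. Let $\GGG$ be a class of cofibrant objects that generates $\Ho(\MM)$, and let $\CC$ be a non-empty small category.
\begin{enumerate}[label=(\arabic*)]
\item Suppose that weak equivalences are closed under coproducts. For a morphism $\Phi$ of nets over $\CC$, the adjunction $\Ext_\Phi\dashv\Res_\Phi$ is a Quillen equivalence if and only if $\Phi_c\otimes G$ is a weak equivalence for all $c\in\CC$ and $G\in\GGG$.
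\item Quillen invariance holds over $\CC$ if and only if cofibrant objects are flat, if and only if weak equivalences are closed under coproducts and the objects of $\GGG$ are flat.
\item Suppose that $\Ho(\MM)$ is generated by basic nuclear objects, for instance by dualizable ones. Then Quillen invariance holds over $\CC$ if and only if weak equivalences are closed under coproducts. In that case all cofibrant modules over all monoids are flat, and $\Ext_\Phi\dashv\Res_\Phi$ is a Quillen equivalence precisely when $\Phi$ is a weak equivalence.
\end{enumerate}
\end{theo}

A coproduct of weak equivalences $w_\alpha$ is a transfinite composite of morphisms $w_\alpha\sqcup\id$, obtained by changing one summand at a time. These are weak equivalences by Proposition \ref{propo:stable}. So a customary finiteness assumption leaves nothing to check.

\begin{cor}
Let $\MM$ be as in Set-up \ref{setup} and stable, with weak equivalences closed under transfinite composition. If $\Ho(\MM)$ is generated by basic nuclear objects, then every weak equivalence of nets induces a Quillen equivalence.
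\end{cor}

\section{\label{sec:sharp}Sharpness of the hypotheses}
This section shows that the generation hypothesis, condition (S), stability and weak pointedness cannot be omitted from the results above. In all our counterexamples every object is fibrant and small, so they also meet the standing assumptions of \cite{AB}. Let $\bbK$ be a field.

\subsection{Non-dualizable generators}
Let $\PP$ be a small symmetric monoidal dg category over $\bbK$ with unit $e$. Let $\widehat\PP$ be the category of dg functors $\PP^\op\to\Ch_\bbK$ with the Day convolution \cite{Day}. The Yoneda embedding $y$ is strong symmetric monoidal, and $[yG,Z]=Z(G\otimes-)$. Give $\widehat\PP$ the projective model structure, i.e.\ that of Proposition \ref{propo:dg} for the representables. Its homotopy category $D(\PP)$ is generated by the representables. Recall from \cite[Sec.\ III.1]{LMS} that $yG$ is dualizable in $D(\PP)$ if and only if the canonical morphism
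\begin{equation}\label{eq:dualizable}
[yG,\oone]\Lotimes yG\longrightarrow[yG,yG]
\end{equation}
is invertible. The internal homs are already derived, since $yG$ is cofibrant and all objects are fibrant. We build another model for $D(\PP)$ in which \eqref{eq:dualizable} measures a failure of flatness.

\begin{constr}
Fix $G\in\PP$. Let $\PP_G$ be the dg category with an object $X_n$ for each $X\in\PP$ and each {\it level} $n\geq0$, and with
\begin{equation}
\PP_G(Y_m,X_n):=\begin{cases}
\PP(Y,X),&m=n\leq1,\\
\PP(G\otimes Y,X),&m=0,\ n=1,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
Composition is that of $\PP$, where a morphism $h$ of level $0$ acts on the second line by precomposition with $G\otimes h$. Objects of level at least $2$ are zero objects.

Set $X_n\otimes X'_{n'}:=(X\otimes X')_{n+n'}$. The tensor product of two morphisms is zero if its target has level at least $2$. Otherwise at most one of the two raises the level, and we take their tensor product in $\PP$, using the symmetry to move the factor $G$, if present, to the front. Since non-zero morphisms never lower the level, functoriality needs to be checked only when the final target has level at most $1$. At most one factor $G$ then occurs, and the check reduces to functoriality of $\otimes$ and naturality of the symmetry in $\PP$. For the same reason the associativity, unit and symmetry constraints of $\PP$ are natural on $\PP_G$. Thus $\PP_G$ is a symmetric monoidal dg category, and $\iota:\PP\to\PP_G$, $X\mapsto X_0$, is fully faithful and strong symmetric monoidal.

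Let $\MM_G$ be $\widehat{\PP_G}$ with the model structure of Proposition \ref{propo:dg} for the representables of level $0$. Its weak equivalences and fibrations are created by the restriction $\iota^\ast:\MM_G\to\widehat\PP$. The left adjoint $\iota_!$ is strong symmetric monoidal and $\id\to\iota^\ast\iota_!$ is invertible, so $\iota_!\dashv\iota^\ast$ is a Quillen equivalence. Since $\iota^\ast$ preserves colimits, the weak equivalences of $\MM_G$ are closed under coproducts and filtered colimits.
\end{constr}

Consider $Z:=y(e_1)\in\MM_G$. By construction,
\begin{equation}
\iota^\ast Z=[yG,\oone],\qquad\iota^\ast\big(Z\otimes y(G_0)\big)=\iota^\ast y(G_1)=[yG,yG].
\end{equation}
The lax monoidal structure $\iota^\ast Z\otimes yG\to\iota^\ast(Z\otimes y(G_0))$ sends a pair $a\in\PP(G\otimes Y,e)$, $a'\in\PP(Y',G)$ to $a\otimes a'\in\PP(G\otimes Y\otimes Y',G)$. So it is the canonical morphism $[yG,\oone]\otimes yG\to[yG,yG]$. Let $w:\iota_!Q\iota^\ast Z\to Z$ be the adjunct of the cofibrant replacement. It is a weak equivalence, and $\iota^\ast(w\otimes y(G_0))$ represents \eqref{eq:dualizable}.

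If $yG$ is not dualizable, the cofibrant object $y(G_0)$ is therefore not flat, and Quillen invariance fails in $\MM_G$ by Theorem \ref{th:stable}(2). Together with Theorem \ref{th:stable}(3), this proves the following.

\begin{theo}[Necessity of dualizability]\label{th:converse}
For a small symmetric monoidal dg category $\PP$ over $\bbK$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item All representables are dualizable in $D(\PP)$.
\item Quillen invariance holds for every stable $\MM$ as in Set-up \ref{setup} that satisfies {\rm(S)} and has $\Ho(\MM)\simeq D(\PP)$ as a symmetric monoidal triangulated category.
\end{enumerate}
If {\rm(a)} fails, a counterexample to {\rm(b)} can be chosen to receive a strong symmetric monoidal left Quillen equivalence from $\widehat\PP$ and to have weak equivalences closed under filtered colimits.
\end{theo}

\subsection{Towers of cochain complexes}
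Let $\MM$ be the category of towers $Z_0\leftarrow Z_1\leftarrow\cdots$ in $\Ch_\bbK$ with the level-wise tensor product. Give it the model structure of Proposition \ref{propo:dg} for $\GGG=\{\oone\}$, so that weak equivalences and fibrations are created by $\lim:\MM\to\Ch_\bbK$. The constant tower functor is fully faithful and left adjoint to $\lim$. It is thus a strong symmetric monoidal left Quillen equivalence, and $\Ho(\MM)$ is generated by its unit. Cofibrant objects are constant towers up to isomorphism, because the generating cofibrations are constant.

\begin{ex}[Condition (S) is not automatic]
The projection $\varphi$ from the constant tower $\bbK[[\hbar]]$ to the tower $(\bbK[\hbar]/\hbar^{n+1})_n$ is a weak equivalence of commutative monoids. For an infinite-dimensional vector space $X$, the limit of $\varphi\otimes X$ is the proper inclusion $\bbK[[\hbar]]\otimes X\to X[[\hbar]]$. By Lemma \ref{lem:reduction}, $\varphi$ does not induce a Quillen equivalence. So Quillen invariance, and with it (S), can fail even in a model for the derived category of $\bbC$.
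\end{ex}

\begin{ex}[Theorem \ref{th:stable}(1) fails without (S)]
We use the Milnor sequence $0\to\lim^1H^{k-1}(Z_n)\to H^k(\lim Z_n)\to\lim H^k(Z_n)\to0$ for towers of surjections \cite[Th.\ 3.5.8]{Wei}. Let $R:=\bbK[x]/x^2$, and let $N_n$ be the complex with $R$ in each degree $\leq n$ and differential $x$. The projections $N_{n+1}\to N_n$ define a tower $N$ of $R$-modules. Let $A$ be the constant tower $R$ and $\varphi:A\to A\oplus N$ the inclusion into the square-zero extension.

The cohomology of $N_n$ is $\bbK$ in degree $n$, so the transition maps vanish in cohomology. By the K\"unneth formula the same holds for $N\otimes X$, for every complex $X$. Hence $\lim(N\otimes X)$ is acyclic, and $\varphi\otimes X$ is a weak equivalence for {\it every} cofibrant $X\in\MM$.

On the other hand, $N_0$ is a free resolution of $\bbK$, hence a cofibrant dg $R$-module. The constant tower $L$ with value $N_0$ is then a cofibrant $A$-module, as $\lim$ preserves acyclic fibrations. The complex $N_n\otimes_RN_0$ is naturally quasi-isomorphic to $N_n\otimes_R\bbK$, which has $\bbK$ in each degree $\leq n$ and zero differential. So $H^0(\lim(N\otimes_AL))$ surjects onto $\bbK$. The unit $L\to L\oplus(N\otimes_AL)$ is not a weak equivalence, and $\varphi$ does not induce a Quillen equivalence.
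\end{ex}

\subsection{Unstable examples}
In our last two examples all morphisms are fibrations. Model structures of this kind are studied in \cite{Sal}.

\begin{ex}[Stability is needed]
Let $\MM$ be the category of all modules over the Lie algebra $\g=\mathfrak{sl}_2(\bbC)$, with the tensor product over $\bbC$. Call a morphism a weak equivalence if it is bijective on invariants, and a cofibration if it has the left lifting property against weak equivalences. Morphisms between trivial modules are cofibrations. For a linear map $Z^\g\to V$ to a trivial module there is an exact sequence
\begin{equation}
0\longrightarrow Z^\g\longrightarrow Z\oplus V\longrightarrow Z\sqcup_{Z^\g}V\longrightarrow0.
\end{equation}
Since $\g$ is perfect, $H^1(\g,Z^\g)=0$, and therefore $(Z\sqcup_{Z^\g}V)^\g=V$. Thus $Z\to Z\sqcup_{Z^\g}W^\g\to W$ factors any morphism into a cofibration followed by a weak equivalence. By the retract argument, cofibrations are retracts of pushouts of morphisms between trivial modules, and acyclic cofibrations are isomorphisms. We obtain a model structure as in Set-up \ref{setup}, with generating cofibrations $0\to\bbC$ and $\bbC\to0$.

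The formula for the invariants of a pushout shows that $\MM$ is left proper. Invariants commute with direct sums and cofibrant objects are sums of copies of the unit, so (S) holds and cofibrant objects are flat. We may take $I=\oone$, and then mapping tori are coequalizers. The enveloping algebra $U(\g)$ is a domain, so it has no non-zero invariants under left multiplication. If $f$ is the inclusion of the augmentation ideal, the parallel pair $(f,0)$ is therefore weakly equivalent to the zero pair, but $T(f,0)=\bbC$. Hence (T) fails, and so does Quillen invariance by Theorem \ref{th:general}.
\end{ex}

\begin{ex}[Weak pointedness is needed]
Let $\MM$ be the chain of ideals $0\subset(t^3)\subset(t^2)\subset(t)\subset(1)$ of $\bbK[t]/t^4$, with the product of ideals. Let $(t^2)\to(t)$ be the only non-identity weak equivalence, and let the cofibrations be the identities and the morphisms whose target is not $(t)$. The lifting and factorization axioms are immediate, and acyclic cofibrations are identities. A pushout-product of cofibrations has target $(t)$ only if one factor is $\id_{(t)}$, in which case it is an identity. So $\MM$ is as in Set-up \ref{setup}. Its only monoid is $(1)$, hence Quillen invariance holds. Yet the cofibrant object $(t^2)$ is not flat, since it turns $(t^2)\to(t)$ into $0\to(t^3)$.
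\end{ex}

\appendix
\section{\label{app}Transferred model structures}
The material in this appendix is standard. We use Kan's transfer theorem \cite[Th.\ 11.3.2]{Hir} in the following form. Let $F\dashv U$ be an adjunction from a cofibrantly generated model category, with generating sets $\mathcal I$ and $\mathcal J$, to a complete and cocomplete category. Suppose that $F\mathcal I$ and $F\mathcal J$ permit the small object argument and that $U$ sends relative $F\mathcal J$-cell complexes to weak equivalences. Then $U$ creates the weak equivalences and fibrations of a model structure generated by $F\mathcal I$ and $F\mathcal J$.

\subsection{\label{app:rep}Net representations}
Limits and colimits in $\Rep(\AAA)$ are computed component-wise. The functor $\LLL\mapsto\LLL_c\in\MM$ has a left adjoint $F_c$, with $F_c(X)_d=\coprod_{\CC(c,d)}\AAA(d)\otimes X$. Every component of $F_c(i)$ is thus of the form $Z\otimes i$. So the smallness assumption and the monoid axiom in Set-up \ref{setup} verify the hypotheses of the transfer theorem for $\Rep(\AAA)\to\prod_c\MM$.

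The formula $F_c(i)\,\square\,i'=F_c(i\,\square\,i')$ and \cite[Cor.\ 4.2.5]{Hov99} show that the $\MM$-tensoring is a Quillen bifunctor. Evaluation at $d$ preserves colimits and sends $F_c(i)$ to a coproduct of copies of $\AAA(d)\otimes i$. Finally, $\Res_\Phi$ preserves fibrations and weak equivalences, and $\Ext_\Phi$ commutes with the tensorings. This gives the following statement, cf.\ \cite[Sec.\ 2.2]{AB} and \cite[Th.\ 6.1]{SS03}.

\begin{propo}
In Set-up \ref{setup}, $\Rep(\AAA)$ is a cofibrantly generated $\MM$-model category, the evaluations $\Rep(\AAA)\to{}_{\AAA(d)}\Mod$ preserve cofibrant objects, and $\Ext_\Phi\dashv\Res_\Phi$ is a Quillen adjunction compatible with the $\MM$-tensorings.
\end{propo}

\subsection{\label{app:mon}Replacement of monoids}
Let $R\to R'$ be a pushout, in monoids, of the morphism of free monoids induced by a cofibration $i$. By the proof of \cite[Lem.\ 6.2]{SS00}, its underlying morphism is a countable composite of pushouts of the morphisms $R^{\otimes(n+1)}\otimes i^{\square n}$, $n\geq1$. It is thus a cofibration in $\MM$ if $R$ is cofibrant in $\MM$. Colimits of chains of monoids are computed in $\MM$. Hence the small object argument factors the unit of any monoid $B$ as $\oone\to B'\to B$ in $\Mon(\MM)$, where $B'$ is cofibrant in $\MM$ and $B'\to B$ is an acyclic fibration. See also \cite[Sec.\ 3]{Hov98}.

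\subsection{Categories of dg functors}
The next construction is in the spirit of \cite{CH}. Let $\MM$ be the category of dg functors from a small dg category to $\Ch_\bbK$, equipped with a dg-enriched closed symmetric monoidal structure. Let $\GGG$ be a set of objects that contains the unit and is closed under tensor products up to isomorphism. We transfer along the hom complexes $\hom(G,-)$, $G\in\GGG$.

All objects are small, since $\MM$ is locally presentable. The generating acyclic cofibrations of $\Ch_\bbK$ are of the form $0\to E$ with $E$ contractible. A transfinite composite of pushouts of morphisms $0\to Z\otimes E$ is an inclusion $W\to W\oplus W'$ with $W'$ contractible, and $\hom(G,-)$ sends it to a homotopy equivalence. This proves both the remaining hypothesis of the transfer theorem and the monoid axiom, which may be checked on generating acyclic cofibrations \cite[Lem.\ 3.5]{SS00}. The pushout-product axiom follows from $(G\otimes i)\,\square\,(G'\otimes i')\cong(G\otimes G')\otimes(i\,\square\,i')$. The objects of $\GGG$, including the unit, are cofibrant. The suspension is the shift of complexes, an auto-equivalence that preserves and reflects weak equivalences.

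\begin{propo}\label{propo:dg}
The functors $\hom(G,-)$, $G\in\GGG$, create the weak equivalences and fibrations of a stable model structure on $\MM$ that satisfies Set-up \ref{setup}. All objects are fibrant and small.
\end{propo}

\end{document}
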